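\documentclass[12pt,twoside,a4paper,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LY}{\mathcal{L}^{\ast}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Lee-Yang property for free fields and Coulomb gases]{Lee-Yang Property for Gaussian Free Fields and Coulomb Gases in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The imaginary exponential of a Gaussian free field is a two-component spin system analogous to a Villain model, but without vortices. Newman and Wu left open whether such systems have the Lee-Yang property at low temperature. We prove that they do on every finite square complex with vanishing first real homology, below a temperature that does not depend on the complex. For the multivariable form of the property, the topological condition is also necessary. The plaquettes of $\Z^d$ give Lee-Yang theorems for a sine-Gordon model and for one- and two-component Coulomb gases in every dimension, in all volumes and at all activities. We also show that for any Gaussian field the multivariable Lee-Yang property implies the GHS inequality.
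\end{abstract}

\maketitle

\section{Overview}

In a ferromagnetic Ising, XY or Villain model, the moment generating function of a positively weighted sum of first spin components has only pure imaginary zeros (PIZ) \cite{LY,DN,LS,FS}. Newman and Wu \cite{NW} studied whether this is also true of the spins $e^{i\phi}$, where $\phi$ is a Gaussian free field (GFF). There are two reasons to ask. These spins are what remains of a Villain model when its vortices are deleted. Their moment generating function is also the partition function of a sine-Gordon model, or equivalently of a Coulomb gas, so that PIZ excludes phase transitions in these models. The conclusions of \cite{NW} were negative and concerned high temperatures. The low temperature case was left open.

In this paper we show that the answer depends on topology. The Villain model is the circle-valued free field on a graph, and we consider instead the free field on a graph in which some cycles have been filled with squares. Our main result (Theorem \ref{main}) is that $e^{i\phi}$ has the Lee-Yang property at low temperature as soon as the squares generate all cycles. The complex need not be planar, and the temperature threshold is an absolute constant. Theorem \ref{converse} is a converse. The plaquettes of $\Z^d$ give a regularization of the $d$-dimensional Coulomb interaction for which all zeros of the partition function lie on a line (Corollary \ref{coulomb}).

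Two steps may be useful elsewhere. The first (Lemma \ref{toepstable} and Proposition \ref{square}) is that a Toeplitz determinant, whose symbol is the spin configuration around a square, is an interaction that preserves the Lee-Yang property, forbids vortices and becomes Gaussian in a limit. The second (Theorem \ref{ghs}) is that for Gaussian fields the GHS inequality follows from the Lee-Yang property.

\section{Introduction}

A \emph{square complex} $X=(V,E,F)$ is a finite connected graph $(V,E)$, whose edges are unit intervals, together with a finite set $F$ of unit squares, each glued along a cycle of length four. An edge may belong to any number of squares. The condition $H_1(X;\R)=0$ means that the boundaries of the squares span the cycle space of the graph over $\R$; it holds if $X$ is simply connected. We write $X_N$ for the complex obtained by cutting each edge into $N$ edges and each square into $N^2$ squares, all rescaled to unit size.

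Fix \emph{conductivities} $c_e>0$ for $e\in E$ and $\sigma_f>0$ for $f\in F$. They play the role of inverse temperatures. Consider the real functions $g$ on $X$ that are continuous on the graph, in $H^1$ on each edge, and in $H^1$ on each square with the matching trace. Their energy is
\begin{equation}\label{energy}
\cE(g)=\sum_{e\in E}c_e\int_e (g')^2+\sum_{f\in F}\sigma_f\int_f|\nabla g|^2 .
\end{equation}
Fix a root $o\in V$. The \emph{GFF on $X$}, observed at the vertices, is the Gaussian vector $(\phi_x)_{x\in V}$ with $\phi_o=0$ and density proportional to $\exp(-\frac12\cE_V(\phi))$, where
\[
\cE_V(a)=\min\{\cE(g):g|_V=a\}.
\]
If $F$ is empty, this is the GFF on a metric graph \cite{Lu}, whose vertex values form the discrete GFF. Let $\Phi$ be independent of $\phi$ and uniform on $(-\pi,\pi]$, and define the spins
\begin{equation}\label{spins}
\psi_x=e^{i(\phi_x+\Phi)},\qquad x\in V .
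\end{equation}
Their law does not depend on $o$. The \emph{strong Lee-Yang property} in the next theorem is a multivariable form of PIZ; it is stated in Definition \ref{def} below.

\begin{theorem}\label{main}
Suppose that $H_1(X;\R)=0$ and that $\sigma_f\ge2$ for all $f\in F$. Then, for any $c_e>0$, the spins \eqref{spins} have the strong Lee-Yang property. In particular
\[
\E\Big[\exp\sum_{x\in V}(u_x\psi_x+v_x\bar\psi_x)\Big]\neq0\qquad\text{if }\Re u_x>0\text{ and }\Re v_x>0\text{ for all }x,
\]
and for all $\lambda_x\geq0$ the function $\E[\exp(z\sum_x\lambda_x\cos(\phi_x+\Phi))]$ has only pure imaginary zeros.
\end{theorem}

The topological hypothesis cannot be removed by lowering the temperature.

\begin{theorem}\label{converse}
Suppose that $H_1(X;\R)\ne0$. Then there is an $N$ such that, for every $\sigma_0$, the strong Lee-Yang property fails for some choice of conductivities on $X_N$, all larger than $\sigma_0$.
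\end{theorem}

\begin{remark}\label{bc}
Let the conductivities on a connected subcomplex tend to infinity. By weak compactness, the minimal energies increase to those for functions that are constant on the subcomplex, which we then call wired. The strong Lee-Yang property passes to this limit (Lemma \ref{closure}). So Theorem \ref{main} also holds with a Dirichlet condition on a connected boundary, the common boundary angle being uniformly distributed.
\end{remark}

Our main example consists of the vertices, edges and plaquettes of a box in $\Z^d$, $d\ge2$, with $c_e=\beta^{-2}$ and $\sigma_f=\sigma\geq2$. Wire the boundary of the box and take it as the root. Let $\Lambda$ be the set of interior vertices and $G$ the covariance of $\phi$ on $\Lambda$. Dropping the squares from \eqref{energy} bounds $\cE_V$ from below, and bilinear interpolation bounds it from above. Hence, as quadratic forms,
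\begin{equation}\label{compare}
\frac{\beta^2}{1+(d-1)\sigma\beta^2}\,(-\Delta)^{-1}\le G\le\beta^2(-\Delta)^{-1},
\end{equation}
where $\Delta$ is the lattice Laplacian on $\Lambda$ with Dirichlet boundary condition. Thus $G$ is a $d$-dimensional Coulomb interaction. For $\sigma=2$ and small $\beta$ it differs from the usual lattice one by a relative error $O(\beta^2)$, uniformly in the box. Note that low temperature for the spins is weak coupling for the charges.

\begin{corollary}\label{coulomb}
For every $d\ge2$, every box, every $\beta>0$ and every $\sigma\ge2$:
\begin{enumerate}
\item The partition function of the neutral two-component gas,
\[
\Xi(z)=\sum_{k\ge0}\frac{z^{2k}}{(k!)^2}\sum_{x,y\in\Lambda^k}e^{-\frac12(q,Gq)},\qquad q=\sum_{j=1}^k(\delta_{x_j}-\delta_{y_j}),
\]
has only pure imaginary zeros.
\item The partition function of the one-component gas,
\[
\sum_{n\in\{0,1\}^\Lambda}e^{-\frac12(n,Gn)}\prod_{x\in\Lambda}w_x^{n_x},
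\]
does not vanish when $\Im w_x>0$ for all $x$. In other words, this gas is strongly Rayleigh in every external potential.
\end{enumerate}
\end{corollary}

By (1) and Montel's theorem, every infinite volume limit of $|\Lambda|^{-1}\log\Xi(z)$ is analytic in $\Re z>0$. By (2) and \cite{BBL}, the one-component gas is negatively associated, and the number of particles in any set is distributed as a sum of independent Bernoulli variables. Both facts remain true when the total number of particles is fixed.

The \emph{sine-Gordon measure} with activities $h_x\geq0$ is defined by
\[
\langle\,\cdot\,\rangle_h=\E\big[\,\cdot\;e^{\sum_xh_x\cos\phi_x}\big]\big/\,\E\big[e^{\sum_xh_x\cos\phi_x}\big].
\]
The next theorem gives for this measure the inequality proved for Ising models by Griffiths, Hurst and Sherman \cite{GHS}.

\begin{theorem}\label{ghs}
Let $\phi$ be any centered Gaussian vector with $\phi_o=0$ whose spins \eqref{spins} have the strong Lee-Yang property. Then for all $h\geq 0$ and all $x_1,x_2,x_3$, the third cumulant satisfies
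\[
\langle\cos\phi_{x_1};\cos\phi_{x_2};\cos\phi_{x_3}\rangle_h\le0 .
\]
\end{theorem}

We now discuss earlier work. Our basic tool is the method of Lieb and Sokal \cite{LS}. The Lee-Yang theorem for Villain models is due to Fr\"ohlich and Spencer and to Bellissard \cite{FS}, and is proved in detail in \cite{NW} by subdividing edges, as we also do. Recent extensions cover $O(N)$ spins with pair interactions \cite{Liu,Sun} and certain interacting fermions \cite{RMZT}. The planar Coulomb gas is determinantal at one special coupling \cite{Ga}, and our Toeplitz determinants come from the same free fermion structure. In three dimensions, cluster expansions control Coulomb gases in the Debye-H\"uckel regime \cite{BF}, but we know of no earlier theorem locating all their zeros.

The spin-wave conjecture that motivated \cite{NW} has recently been established for planar models at low temperature \cite{OA,PW}. Convergence of a spin field to imaginary chaos transfers zero-free regions to the limit. That route is special to the plane, since for $d\ge3$ the spins order and the nonlinearity of $e^{i\phi}$ disappears at large scales. We remove the vortices one square at a time instead, and need no large scale analysis.

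The constant $2$ in Theorem \ref{main} is not optimal. More importantly, the theorem does not cover the nearest neighbor discrete GFF, for which $F$ is empty. In Section \ref{sec:discrete} we show that a discrete GFF has the strong Lee-Yang property at low temperature if all pairs of vertices are coupled, and that the nearest neighbor field on $\Z^2$ in general does not. Whether the latter has the weaker PIZ property at low temperature remains open.

Section \ref{sec:stable} collects facts about stable polynomials. Section \ref{sec:square} treats a single square, and Section \ref{sec:proof} proves Theorem \ref{main}. The remaining results are proved in Section \ref{sec:apps}.

\section{Lee-Yang property and stable polynomials}\label{sec:stable}

Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. Let $\cS$ be the class of locally uniform limits of stable polynomials, in any finite number of variables. It is closed under products, under locally uniform limits, and under setting a variable to zero. By Hurwitz's theorem, a function in $\cS$ is either identically zero or has no zeros in the product of the open right half-planes.

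\begin{lemma}[{\cite[Proposition 2.2]{LS}}]\label{ls}
If $P(s,w)$ is a stable polynomial and $Z(z)\in\cS$, then $P(\partial/\partial z,w)Z(z)\in\cS$.
\end{lemma}

Let $\mu$ be a finite positive measure on configurations $(\psi_x)_{x\in V}$ of complex numbers of modulus one.

\begin{definition}\label{def}
We say that $\mu$ has the strong Lee-Yang property, and write $\mu\in\LY$, if the function
\[
Z_\mu(u,v)=\int\exp\sum_{x\in V}(u_x\psi_x+v_x\bar\psi_x)\,d\mu
\]
belongs to $\cS$.
\end{definition}

If $\mu\in\LY$ is nonzero and invariant under $\psi\mapsto-\psi$, then taking $u_x=v_x=z\lambda_x/2$ gives PIZ.

\begin{lemma}\label{closure}
The class $\LY$ contains the uniform measure and is closed under taking marginals and weak limits. It is also closed under multiplication by
\begin{enumerate}
\item any nonnegative function $P(\psi,\bar\psi)$, where $P$ is a stable polynomial in $2|V|$ variables;
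\item any Villain factor $\sum_{m\in\Z}\exp(-\frac J2(\theta_x-\theta_y+2\pi m)^2)$, where $\psi=e^{i\theta}$ and $J>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For one uniform spin, $Z=\sum_k(uv)^k/(k!)^2=\prod_k(1+4uv/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_0$. Each factor is stable. Marginals correspond to setting variables to zero, and weak convergence implies locally uniform convergence of $Z_\mu$. Part (1) follows from Lemma \ref{ls}. By Poisson summation and Jacobi's triple product formula, the Villain factor is a positive multiple of the uniformly convergent product
\[
\prod_{k\ge1}(1+\alpha^{2k-1}\psi_x\bar\psi_y)(1+\alpha^{2k-1}\bar\psi_x\psi_y),\qquad \alpha=e^{-1/(2J)} .
\]
So (2) follows from (1).
\end{proof}

\begin{lemma}\label{rayleigh}
Let $\mu\in\LY$ be a probability measure invariant under global rotations and complex conjugation. For $o,x_1,\dots,x_m\in V$, not necessarily distinct, the real polynomial
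\[
P(w)=\int\prod_{j=1}^m(1+w_j\psi_{x_j}\bar\psi_o)\,d\mu
\]
does not vanish when all $\Im w_j>0$. Consequently
\begin{equation}\label{ray}
\partial_1P\,\partial_2P-P\,\partial_1\partial_2P\ge0\qquad\text{on }\R^m .
\end{equation}
\end{lemma}

\begin{proof}
Write $P(w)=\sum_Sa_Sw^S$, and let $n\ge m$. By rotation invariance,
\[
P_n(w,s):=\int\bar\psi_o^{\,n}e^{s\psi_o}\prod_j(1+w_j\psi_{x_j})\,d\mu=\sum_Sa_Sw^S\frac{s^{n-|S|}}{(n-|S|)!}.
\]
By Lemma \ref{ls} this polynomial is stable. It is homogeneous, so it has no zeros in the product of the upper half-planes either. Since $n!\,n^{-n}P_n(w,n+i)\to P(w)$ and $P(0)=1$, the first claim follows from Hurwitz's theorem. It implies \eqref{ray} by \cite[Theorem 5.6]{Br}.
\end{proof}

\section{Toeplitz determinants on a single square}\label{sec:square}

For a function $p$ on $\R/2\pi\Z$ with Fourier coefficients $\hat p_k$, let
\[
T_n(p)=(\hat p_{j-k})_{0\le j,k<n},\qquad T(p)=(\hat p_{j-k})_{j,k\ge0},\qquad D_n(p)=\det T_n(p).
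\]
We use the following classical facts, for Lipschitz functions on the circle. Here $t_1,\dots,t_n$ are the eigenangles of a Haar distributed $n\times n$ unitary matrix.
\begin{itemize}
\item[(T1)] $D_n(p)=\E\prod_lp(t_l)$; see \cite[Theorem 7.1]{Si}.
\item[(T2)] If $\hat g_0=0$, then $\E|\sum_lg(t_l)|^2=\sum_k\min(|k|,n)|\hat g_k|^2$; see \cite{DE}.
\item[(T3)] If $g$ is real and $\hat g_0=0$, then $D_n(e^g)$ increases with $n$ to $\exp\sum_{k\ge1}k|\hat g_k|^2$. This is the strong Szeg\H{o} theorem; see \cite{Si}.
\item[(T4)] $\det T(e^g)T(e^{-g})=\exp\sum_{k\ge1}k\hat g_k\hat g_{-k}$; see \cite{Wi}.
\item[(T5)] If $p$ has no zeros and has winding number $m$, then $T(p)$ is Fredholm of index $-m$; see \cite{BS}.
\end{itemize}
In this section $C$ denotes absolute constants.

Place spins $\psi_1,\dots,\psi_K$ at the points $2\pi j/K$ of the circle, and let $p$ be their piecewise linear interpolation. Thus $p=\sum_j\psi_j\chi_j$, where the $\chi_j\ge0$ are tent functions with sum $1$.

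\begin{lemma}\label{toepstable}
$|D_n(p)|^2$ is a stable polynomial in $(\psi,\bar\psi)$, and $|D_n(p)|\le1$.
\end{lemma}

\begin{proof}
We have $T_n(p)=\sum_j\psi_jT_n(\chi_j)$, where the matrices $T_n(\chi_j)$ are positive semidefinite and sum to the identity. If all $\Re\psi_j>0$, then $T_n(p)$ has positive definite Hermitian part, so $D_n(p)\neq0$. The conjugate of $D_n(p)$ is the same polynomial in $\bar\psi$. The bound follows from (T1) and $|p|\le1$.
\end{proof}

Let $\theta$ be a real Lipschitz function on $[0,2\pi]$ with $\theta(2\pi)-\theta(0)=2\pi m$, $m\in\Z$. Put
\[
Q(\theta)=2\sum_{k\ge1}k|\hat\theta_k|^2\quad\text{if }m=0,\qquad Q(\theta)=+\infty\quad\text{if }m\neq0 .
\]
If $m=0$ and $U$ is the harmonic extension of $\theta$ to the unit disk, then
\begin{equation}\label{douglas}
Q(\theta)=\frac1{2\pi}\int|\nabla U|^2 .
\end{equation}
Our symbols will be close to Brownian paths, for which the series defining $Q$ diverges. We therefore need a form of Szeg\H{o}'s theorem with an explicit error.

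\begin{lemma}\label{szego}
For all such $\theta$ and all $n\ge2$,
\[
\Big||D_n(e^{i\theta})|^2-e^{-Q(\theta)}\Big|\le C\,\frac{\log n}{n}\int_0^{2\pi}(\theta')^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega=e^{i\theta}$ and $I=\sum_kk^2|\hat\omega_k|^2=\frac1{2\pi}\int(\theta')^2$. Let $a_j$ and $b_j$ be the projections of $\omega(t)e^{ijt}$ onto the Fourier modes $k<0$ and $k\ge n$, respectively. Then
\[
\|a_j\|^2\le\frac{I}{(j+1)^2}\quad(j\ge0),\qquad\|b_j\|^2\le\frac{I}{(n-j)^2}\quad(j<n).
\]
Consider the trace class operators
\[
A=\sum_{j=0}^{n-1}(a_j+b_j)(a_j+b_j)^*,\qquad B=\sum_{j\ge0}a_ja_j^*+\sum_{j<n}b_jb_j^* .
\]
Multiplication by $\omega$ is unitary, so $0\le A,B\le1$. Unitarity and the identity $\det(1-H^*H)=\det(1-HH^*)$ also give
\[
\det(1-A)=|D_n(\omega)|^2,\qquad\det(1-B)=\det\big(T(\omega)^*T(\omega)\big)\det\big(T(\tilde\omega)^*T(\tilde\omega)\big),
\]
where $\tilde\omega(t)=\omega(-t)$. If $m=0$, each of the last two factors is $e^{-Q(\theta)/2}$ by (T4). If $m\ne0$, one of $T(\omega)$ and $T(\tilde\omega)$ has a kernel by (T5). In both cases $\det(1-B)=e^{-Q(\theta)}$.

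Since the eigenvalues of $A$ and $B$ lie in $[0,1]$, the two determinants differ by at most the $\ell^1$ distance between the ordered eigenvalues. That distance is at most the trace norm of $A-B$, and
\[
\|A-B\|_1\le\sum_{j=0}^{n-1}\frac{2I}{(j+1)(n-j)}+2\sum_{l>n}\frac I{l^2}\le CI\,\frac{\log n}{n}.\qedhere
\]
\end{proof}

Now let $\eta_1,\dots,\eta_K$ be real numbers with $\psi_j=e^{i\eta_j}\psi_{j-1}$, the indices being cyclic. Let $\theta$ be a piecewise linear function with increments $\eta_j$ and with $e^{i\theta(2\pi j/K)}=\psi_j$. Write $s_2=\sum_j\eta_j^2$ and $s_4=\sum_j\eta_j^4$.

\begin{proposition}\label{square}
Let $n=\nu K$, where $\nu\geq2$ is an integer. If all $|\eta_j|\le1$ and $\nu s_4\le1$, then
\[
\Big|e^{\nu s_2/6}|D_n(p)|^2-e^{-Q(\theta)}\Big|\le C\Big(\nu s_4+\sqrt{s_4}+\frac{s_2\log n}{\nu}\Big).
\]
\end{proposition}

\begin{proof}
Write $p=e^{i\theta+\zeta}$. On the $j$th interval, parametrized by $s\in[0,1]$,
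\[
\zeta=\log(1-s+se^{i\eta_j})-is\eta_j .
\]
This vanishes at both endpoints, and both $\zeta$ and $\partial_s\zeta$ are $O(\eta_j^2)$. Its real part is even in $\eta_j$ and equals $-\frac12s(1-s)\eta_j^2+O(\eta_j^4)$. Therefore
\begin{equation}\label{mean}
n\Re\hat\zeta_0=-\nu s_2/12+O(\nu s_4).
\end{equation}
Let $g=\zeta-\hat\zeta_0$. By the Cauchy-Schwarz inequality,
\[
\sum_k|k||\hat g_k|^2\le C\|\zeta\|_2\|\zeta'\|_2\le C(s_4/K)^{1/2}(Ks_4)^{1/2}=Cs_4 .
\]
Put $Y=\sum_lg(t_l)$. Then $\E|Y|^2\le Cs_4$ by (T2), and $\E e^{2\Re Y}\le C$ by (T1) and (T3). Hence, by (T1),
\[
\big|e^{-n\hat\zeta_0}D_n(p)-D_n(e^{i\theta})\big|\le\E|e^Y-1|\le\E\big[|Y|(1+e^{\Re Y})\big]\le C\sqrt{s_4}.
\]
Combine this with \eqref{mean}, the bound $|D_n(e^{i\theta})|\le1$ and Lemma \ref{szego}, in which $\int(\theta')^2=Ks_2/2\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By \eqref{douglas}, the weight $e^{-Q}$ is that of a square of conductivity $1/\pi$. We first prove the theorem for this value, and then reach all larger conductivities by adding a fine grid of edges to each square.

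We will use the following extension of a function $g$ on the boundary of $f=[0,1]^2$:
\begin{equation}\label{ext}
(1-s)g(0,t)+sg(1,t)+(1-t)g(s,0)+tg(s,1)-b(s,t),
\end{equation}
where $b$ interpolates the four corner values bilinearly. It is bounded from $H^1(\partial f)$ to $H^1(f)$, and hence so is the harmonic extension. Subtracting \eqref{ext} from a function of finite energy leaves an element of $H^1_0(f)$. So among the functions on $X$ with given vertex values, those that are smooth on each closed edge and square are dense for the energy norm.

\begin{proposition}\label{special}
Suppose that $H_1(X;\R)=0$, and that for every $f\in F$ we have $\sigma_f=1/\pi$ and
\[
R_f:=\sum_{e\subset\partial f}c_e^{-1}<\pi^2/4 .
\]
Then the spins \eqref{spins} have the strong Lee-Yang property.
\end{proposition}

\begin{proof}
Let $M$ be a large integer. The constants $c,C>0$ below may depend on $X$ and its conductivities, but not on $M$.

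\emph{Step 1. The approximating measures.} Map the unit disk conformally onto a square so that the four quarter circles go to the sides. By the Schwarz-Christoffel formula, arclength on a side is $\ell(\tau)$, where $\tau\in[0,1]$ is the normalized angle and $\ell'(\tau)$ is proportional to $(\sin\pi\tau)^{-1/2}$. Cut every edge of $X$ at the points $\ell(j/M)$. These points do not depend on the direction of the edge. The boundary of each square now carries $K=4M$ points, equally spaced in the conformal angle.

Orient the resulting segments. If segment $j$ lies in the edge $e$, let $r_j$ be its length divided by $c_e$. Then
\[
r_j\le CM^{-1/2},\qquad\sum_jr_j=R:=\sum_ec_e^{-1}.
\]
Let $\Omega$ be the set of real vectors $\eta=(\eta_j)$, indexed by the segments, whose signed sum around every cycle lies in $2\pi\Z$. Together with an independent uniform spin at $o$, a vector $\eta\in\Omega$ determines spins at all points of the subdivided graph, with angle increments $\eta_j$. We say that a measure on $\Omega$ is in $\LY$ if the resulting measure on spins is.

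The winding numbers around a basis of cycles split $\Omega$ into parallel affine spaces $\Omega_k$, $k\in\Z^b$, which carry translates of one Lebesgue measure $d\eta$. The space $\Omega_0$ consists of the increments of real functions. Let
\[
d\gamma=\text{const}\cdot\exp\Big(-\sum_j\frac{\eta_j^2}{2r_j}\Big)d\eta,\qquad\gamma(\Omega_0)=1 .
\]
Let $\nu=\lfloor M^{1/7}\rfloor$ and $n=4M\nu$. For each square $f$, define $p_f$, $\theta_f$, $s_2(f)$ and $s_4(f)$ from the spins and increments around $\partial f$, as in Section \ref{sec:square}. Put
\[
W_f=e^{\nu s_2(f)/6}|D_n(p_f)|^2,\qquad Q_f=Q(\theta_f),
\]
\[
d\mu_M=\prod_fW_f\,d\gamma,\qquad d\gamma_M=\prod_fe^{-Q_f}\,d\gamma .
\]
If segment $j$ lies in $d_j$ squares, then $\prod_fe^{\nu s_2(f)/6}\,d\gamma$ defines the Villain model with couplings $J_j=r_j^{-1}-\nu d_j/3$. These are positive for large $M$. By Lemmas \ref{closure} and \ref{toepstable}, $\mu_M\in\LY$.

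The measure $\gamma_M$ is supported on vectors with no winding around any square. Since $H_1(X;\R)=0$, it is a Gaussian measure on $\Omega_0$. We will show that
\begin{equation}\label{tv}
\int\Big|\prod_fW_f-\prod_fe^{-Q_f}\Big|\,d\gamma=o\big(\gamma_M(\Omega)\big)\qquad\text{as }M\to\infty .
\end{equation}

\emph{Step 2. Two Gaussian estimates.} Let $\kappa(k)$ be the minimum of $\sum_j\eta_j^2/2r_j$ over $\Omega_k$. By the series law for resistances, $\kappa$ is a positive definite quadratic form in $k$ that does not depend on $M$. If $A$ is a positive definite quadratic form on the linear span of $\Omega_k$, then completing the square gives
\begin{equation}\label{sector}
\int_{\Omega_k}e^{-A}\,d\eta=e^{-\min_{\Omega_k}A}\int_{\Omega_0}e^{-A}\,d\eta .
\end{equation}
On $\Omega_0$, the measure $\gamma$ is centered Gaussian with covariance at most $\operatorname{diag}(r_j)$.

The first estimate is that, for $0\le\lambda_j\le1/(4r_j)$,
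\begin{equation}\label{expmom}
\int e^{\sum_j\lambda_j\eta_j^2}\,d\gamma\le\sum_ke^{-\kappa(k)/2}\prod_j(1-2\lambda_jr_j)^{-1/2}\le Ce^{2\sum_j\lambda_jr_j}.
\end{equation}
It follows from \eqref{sector} and the covariance bound.

For the second, fix $a<1/8$ with $a\geq R_f/2\pi^2$ for all $f$. We claim that for $S\subset F$,
\begin{equation}\label{omit}
\int\prod_{f\notin S}e^{-Q_f}\,d\gamma\le CM^{a|S|}\gamma_M(\Omega).
\end{equation}
Let $Z_S$ be the contribution of $\Omega_0$ to the left side. By \eqref{sector}, each $\Omega_k$ contributes at most $e^{-\kappa(k)}Z_S$, so the left side is at most $CZ_S$. Let $\E_S$ be the expectation for the probability measure $Z_S^{-1}\prod_{f\notin S}e^{-Q_f}d\gamma$ on $\Omega_0$. This is again centered Gaussian with covariance at most $\operatorname{diag}(r_j)$. On $\Omega_0$ we have, for $l\ge1$,
\[
(\hat\theta_f)_l=\frac1{2\pi il}\sum_{j\subset\partial f}\pm\,\omega_{jl}\,\eta_j ,
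\]
where $\omega_{jl}$ is the average of $e^{-ilt}$ over an interval of length $\pi/2M$. Thus $|\omega_{jl}|\le\min(1,2M/l)$, and
\[
\E_SQ_f\le\frac{R_f}{2\pi^2}\sum_{l\ge1}\frac{\min(1,4M^2/l^2)}{l}\le a\log M+C .
\]
By Jensen's inequality, $\gamma_M(\Omega)/Z_S=\E_S\exp(-\sum_{f\in S}Q_f)\ge cM^{-a|S|}$. This proves \eqref{omit}. The case $S=F$ gives $\gamma_M(\Omega)\ge cM^{-a|F|}$.

\emph{Step 3. Proof of \eqref{tv}.} Let $\mathcal A$ be the set where
\[
\sum_j\eta_j^2\le2R+1\qquad\text{and}\qquad\max_j\eta_j^2\le M^{-1/3}.
\]
On $\mathcal A$ we have $s_2(f)\le C$ and $s_4(f)\le CM^{-1/3}$. So for large $M$, Proposition \ref{square} gives
\[
|W_f-e^{-Q_f}|\le C\big(M^{1/7-1/3}+M^{-1/6}+M^{-1/7}\log M\big)\le M^{-1/8}.
\]
Expanding the product and using \eqref{omit}, we see that $\mathcal A$ contributes to \eqref{tv} at most
\[
\sum_{\emptyset\ne S\subset F}M^{-|S|/8}\int\prod_{f\notin S}e^{-Q_f}\,d\gamma\le CM^{a-1/8}\gamma_M(\Omega).
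\]

On all of $\Omega$, both products in \eqref{tv} are at most $\exp(C\nu\sum_j\eta_j^2)$, by Lemma \ref{toepstable}. Take $\lambda=cM^{1/2}$ with $c$ small. The indicator of the complement of $\mathcal A$ is at most
\[
e^{\lambda(\sum_j\eta_j^2-2R-1)}+\sum_je^{\lambda(\eta_j^2-M^{-1/3})}.
\]
By \eqref{expmom}, the complement therefore contributes at most
\[
Ce^{C\nu}\big(e^{-\lambda}+Me^{-\lambda M^{-1/3}}\big)\le Ce^{-cM^{1/6}} .
\]
This is $o(\gamma_M(\Omega))$, and \eqref{tv} follows.

\emph{Step 4. The limit of $\gamma_M$.} By \eqref{douglas} and the conformal invariance of the Dirichlet integral, the values at $V$ under $\gamma_M$ have density proportional to $\exp(-\frac12\cE^M_V)$, where
\[
\cE_V^M=\min\Big(\sum_j\frac{\eta_j^2}{r_j}+\frac1\pi\sum_f\int_f|\nabla U_f|^2\Big).
\]
The minimum is over the values at the new points, $\eta$ denotes their increments, and $U_f$ is the harmonic extension of the interpolation that is linear in $\tau$. We check that $\cE^M_V\to\cE_V$ for given vertex values.

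For the upper bound, sample a function $g$ on the graph that is smooth on each closed edge. By the Cauchy-Schwarz inequality, $\sum_j\eta_j^2/r_j\le\sum_ec_e\int_e(g')^2$. As a function of $\tau$, $g$ has a derivative in $L^{3/2}$. So the interpolations converge to it in $W^{1,3/2}$, and hence in $H^{1/2}$, on each circle. By density, $\limsup\cE_V^M\le\cE_V$.

For the lower bound, interpolate the minimizers linearly in arclength. These interpolations have edge energy exactly $\sum_j\eta_j^2/r_j$. So any subsequence has a further subsequence that converges weakly in $H^1$ and uniformly on the graph. The interpolations linear in $\tau$ have the same uniform limit. Weak lower semicontinuity on the edges, and Fatou's lemma for the series defining $Q$, give $\liminf\cE^M_V\ge\cE_V$.

By \eqref{tv}, the normalized marginal of $\mu_M$ on $V$ thus converges weakly to the law of \eqref{spins}. That law is in $\LY$ by Lemma \ref{closure}.
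\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w_f=\sigma_f-1/\pi$. On $X_N$, give conductivity $1/\pi$ to every square, $Nc_e$ to the edges contained in an edge $e$ of $X$, and $w_f$ to the other edges in a square $f$ of $X$. Since
\[
\frac{4}{2-1/\pi}<2.38<\frac{\pi^2}{4},
\]
Proposition \ref{special} applies for large $N$. In the coordinates of $X$, the energy on $X_N$ is
\[
\cE^N(g)=\sum_ec_e\int_e(g')^2+\sum_f\Big(\frac1\pi\int_f|\nabla g|^2+\frac{w_f}N\sum_{L\subset f}\int_L(g')^2\Big),
\]
where $L$ runs over the $2(N-1)$ interior grid lines of $f$. By Lemma \ref{closure}, it suffices to show that the minimum of $\cE^N$ with given values on $V$ converges to $\cE_V$.

If $g$ is smooth on each closed cell of $X$, then $\cE^N(g)\to\cE(g)$ by convergence of Riemann sums. By density, this gives the upper bound.

For the lower bound, the minimizers $g_N$ are bounded in $H^1$ on every edge and square. Along a subsequence they converge weakly in these spaces, and strongly in $L^2$, to a function $g$ with the same vertex values. On a square $f$, put $\tilde g_N(s,t)=g_N(s,\lfloor Nt\rfloor/N)$. Then $\|\tilde g_N-g_N\|_2\le N^{-1}\|\partial_tg_N\|_2$, so $\tilde g_N\to g$ in $L^2(f)$. Hence
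\[
\int_f(\partial_sg)^2\le\liminf_N\int_f(\partial_s\tilde g_N)^2=\liminf_N\frac1N\sum_{k=0}^{N-1}\int_0^1\big(\partial_sg_N(s,k/N)\big)^2ds .
\]
The term $k=0$ comes from an edge of $X$ and is $O(1/N)$. The same argument applies to $\partial_tg$. Therefore $\liminf\cE^N(g_N)\ge\cE(g)$, which completes the proof.
\end{proof}

\section{Sine-Gordon fields and Gaussian multiplicative chaos}\label{sec:apps}

\subsection{Coulomb gases and the GHS inequality}

\begin{proof}[Proof of Corollary \ref{coulomb}]
The plaquettes of a box span its cycles, and its boundary is connected. So Theorem \ref{main} and Remark \ref{bc} apply. We have $\E e^{i(q,\phi)}=e^{-\frac12(q,Gq)}$, and averaging over $\Phi$ imposes neutrality. Hence $\Xi(z)=\E\exp(z\sum_{x\in\Lambda}(\psi_x+\bar\psi_x))$, which gives (1). The polynomial in (2) is $\E\prod_x(1+w_xe^{i\phi_x})$, and Lemma \ref{rayleigh} applies to it because $e^{i\phi_x}=\psi_x\bar\psi_o$.
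\end{proof}

The next proof combines two known devices. One is that the discriminant of \eqref{ray} is Cayley's hyperdeterminant (see e.g.\ \cite{AV}). The other is the orthogonal transformation of four copies used by Ellis and Monroe \cite{EM}.

\begin{proof}[Proof of Theorem \ref{ghs}]
Let $Y=\prod_j(1+w_je^{i\phi_{y_j}})$ be a finite product with real $w_j$, and put
\[
a_S=\E\Big[Y\prod_{l\in S}e^{i\phi_{x_l}}\Big],\qquad S\subset\{1,2,3\}.
\]
By \eqref{ray}, the polynomial $(a_1+a_{13}t)(a_2+a_{23}t)-(a_\emptyset+a_3t)(a_{12}+a_{123}t)$ is nonnegative for real $t$. So its discriminant is nonpositive. With $P_0=a_\emptyset a_{123}$, $P_1=a_1a_{23}$, $P_2=a_2a_{13}$ and $P_3=a_3a_{12}$, this says that
\begin{equation}\label{det}
\sum_iP_i^2-2\sum_{i<j}P_iP_j+4\big(a_1a_2a_3a_{123}+a_\emptyset a_{12}a_{13}a_{23}\big)\le0 .
\end{equation}
We will average \eqref{det} over a random choice of the $w_j$.

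Write each monomial $a_{S_1}a_{S_2}a_{S_3}a_{S_4}$ as an expectation over independent copies $\phi^1,\dots,\phi^4$ of $\phi$. The fields
\begin{align*}
\Theta&=\tfrac12(\phi^1+\phi^2+\phi^3+\phi^4),&\theta^1&=\tfrac12(\phi^1+\phi^2-\phi^3-\phi^4),\\
\theta^2&=\tfrac12(\phi^1-\phi^2+\phi^3-\phi^4),&\theta^3&=\tfrac12(\phi^1-\phi^2-\phi^3+\phi^4)
\end{align*}
are again independent copies of $\phi$. For $r\ne s$ we have $\phi^r+\phi^s=\Theta\pm\theta^k$, where $k$ labels the partition of $\{1,2,3,4\}$ into $\{r,s\}$ and its complement. In every monomial of \eqref{det}, each $l$ belongs to exactly two of the sets $S_1,\dots,S_4$. It therefore contributes a factor $e^{i\Theta_{x_l}}e^{i\varepsilon_l\theta^{k_l}_{x_l}}$, for some $k_l\in\{1,2,3\}$ and $\varepsilon_l=\pm1$.

Let $\xi$ be another independent copy of $\phi$, and set $\zeta_y=e^{\xi_y+i\Theta_y}$. For each $y\in V$, include in $Y$ a number $m$ of factors with $w=\pm(h_ye^{\xi_y}/2m)^{1/2}$, where the signs are independent and fair. The average over one sign of $\prod_{r=1}^4(1+we^{i\phi^r_y})$ is
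\[
1+\frac{h_y}m\,\zeta_y\sum_{k=1}^3\cos\theta^k_y+\frac{h_y^2}{4m^2}\,\zeta_y^2 .
\]
Multiply \eqref{det} by $e^{\xi_{x_1}+\xi_{x_2}+\xi_{x_3}}>0$, and average over the signs and over $\xi$. The integrand now depends on $\xi$ and $\Theta$ only through a polynomial in $\zeta$. Every monomial in $\zeta$ has expectation $1$, since $\xi$ and $\Theta$ have the same covariance. So we may set $\zeta=1$.

Now let $m\to\infty$ and divide by $(\E e^{\sum_y h_y\cos\phi_y})^3$. We find that \eqref{det} remains true when each monomial is replaced by
\[
\prod_{k=1}^3\Big\langle\cos\Big(\sum_{l:\,k_l=k}\varepsilon_l\phi_{x_l}\Big)\Big\rangle_h .
\]
Write $C_l=\cos\phi_{x_l}$. In the four terms $P_i^2$ all the $k_l$ coincide, and each sign pattern occurs once up to a global sign. These terms sum to $4\langle C_1C_2C_3\rangle_h$. The terms $P_0P_3$ and $P_1P_2$ become $\langle\cos(\phi_{x_1}\pm\phi_{x_2})\rangle_h\langle C_3\rangle_h$, and sum to $2\langle C_1C_2\rangle_h\langle C_3\rangle_h$. The other products $P_iP_j$ pair up in the same way. In the last two monomials the $k_l$ are distinct. Altogether,
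\[
4\langle C_1C_2C_3\rangle_h-4\sum_{\text{cyclic}}\langle C_1C_2\rangle_h\langle C_3\rangle_h+8\langle C_1\rangle_h\langle C_2\rangle_h\langle C_3\rangle_h\le0 .
\]
The left side is four times the third cumulant.
\end{proof}

\subsection{Discrete complex Gaussian multiplicative chaos}\label{sec:discrete}

A \emph{discrete GFF} on $V$, with couplings $B_{xy}\ge0$ forming a connected graph, has $\phi_o=0$ and density proportional to
\[
\exp\Big(-\frac12\sum_{\{x,y\}}B_{xy}(\phi_x-\phi_y)^2\Big).
\]
On domains of $\Z^2$, its spins \eqref{spins} are the discrete complex Gaussian multiplicative chaos of \cite{NW}.

\begin{proposition}\label{complete}
There is a constant $B_0$, depending only on $|V|$, such that the spins of a discrete GFF have the strong Lee-Yang property whenever $B_{xy}>B_0$ for all $x\ne y$.
\end{proposition}

\begin{proof}
Fill all triangles of the complete graph on $V$. Cut each triangle into three quadrilaterals, by joining its center to the midpoints of its sides, and regard these as unit squares. The resulting complex is simply connected. Give conductivity $2$ to the squares, $1$ to the edges inside triangles, and $2b_{xy}>0$ to both halves of the edge $xy$.

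The minimal energy with values $a$ on $V$ is a quadratic form that vanishes on constants. So it can be written as
\[
\sum_{\{x,y\}}\big(b_{xy}+\rho_{xy}(b)\big)(a_x-a_y)^2,
\]
where $\rho$ is continuous in $b$. It is at least $\sum b_{xy}(a_x-a_y)^2$. Using a fixed extension that is linear on the edges $xy$, we see that it exceeds this sum by at most a quadratic form independent of $b$. Hence $|\rho_{xy}(b)|\le B_0$ for a constant depending only on $|V|$.

If all $B_{xy}>B_0$, then $b\mapsto B-\rho(b)$ maps the cube $\prod[B_{xy}-B_0,B_{xy}+B_0]$ into itself. By Brouwer's theorem it has a fixed point. For this $b$, the given discrete GFF is a marginal of a field covered by Theorem \ref{main}.
\end{proof}

Our counterexamples use the following test. Suppose that the spins of a discrete GFF are in $\LY$, and let $A\subset V\setminus\{o\}$. Join each vertex of $A$ to $o$ by a Villain factor and let $J\to\infty$. By Lemma \ref{closure}, the spins are still in $\LY$ under the law $\E_A$ of $\phi$ conditioned on $\phi|_A\in(2\pi\Z)^A$. Then \eqref{ray} at $w=0$ gives
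\begin{equation}\label{test}
\E_A\big[e^{i\phi_x}e^{i\phi_y}\big]-\E_A\big[e^{i\phi_x}\big]\,\E_A\big[e^{i\phi_y}\big]\le0 .
\end{equation}

\begin{proposition}\label{noLY}
The spins of the discrete GFF with nearest neighbor couplings $\beta^{-2}$ do not have the strong Lee-Yang property in either of the following cases:
\begin{enumerate}
\item on a cycle of length four, for any $\beta>0$;
\item on $\{0,1\}^2\subset\Z^2$, with Dirichlet boundary condition outside this set, for all small $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let the cycle be $o,x,a,y$, and let $A=\{a\}$. Given $\phi_a=2\pi n$, the variables $\phi_x$ and $\phi_y$ are independent Gaussians with mean $\pi n$ and a fixed variance. So the left side of \eqref{test} is a positive multiple of the variance of $(-1)^n$, which is positive.

(2) Let $x=(0,0)$, $y=(1,1)$, $a=(1,0)$, $b=(0,1)$ and $A=\{a,b\}$. Write $\phi_a=2\pi n_a$, $\phi_b=2\pi n_b$ and $n=n_a+n_b$. Given these values, $\phi_x$ and $\phi_y$ are independent Gaussians with mean $\pi n/2$ and variance $\beta^2/4$. Integrating them out gives $(n_a,n_b)$ the weight $t^{8n_a^2+8n_b^2-n^2}$, where $t=e^{-\pi^2/\beta^2}$.

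Let $p_1$ be the probability that $n$ is odd, and $p_2$ the probability that $n\equiv2\pmod4$. As $\beta\to0$ we have $p_1\sim4t^7$ and $p_2\sim2t^{12}$. The left side of \eqref{test} is a positive multiple of
\[
(1-2p_1)-(1-p_1-2p_2)^2=4p_2-(p_1+2p_2)^2\sim8t^{12}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We reduce to the cycle of length four. Since $H_1(X;\R)\ne0$, there is a map from $X$ to the circle that is affine on each simplex of some triangulation and has nonzero degree on some loop. The preimage of a closed arc that avoids the images of the vertices is a product $\Gamma\times[0,3]$, where $\Gamma$ is a finite graph. The loop crosses some component $\Gamma_0\times[0,3]$ a nonzero number of times, counted with sign. So the two ends of this component are joined by a path outside $\Gamma_0\times(0,3)$.

The connected slices $\Gamma_0\times\{j\}$, $j=0,1,2,3$, therefore cut $X$ into four regions arranged in a cycle. Let $L_j$ be the union of the closed cells of $X_N$ that meet the $j$th slice. For large $N$, the $L_j$ are disjoint connected subcomplexes, and each meets only the two regions adjacent to its slice. Every other cell lies in a single region.

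Start with any conductivities larger than $\sigma_0$, and wire each $L_j$ as in Remark \ref{bc}. The minimal energy with value $a_j$ on $L_j$ is a sum over the four regions, so it equals $\sum_{j\bmod4}B_j(a_j-a_{j+1})^2$. Each $B_j$ is positive, because the corresponding region connects $L_j$ to $L_{j+1}$. Multiplying the conductivities in each region by a suitable constant at least $1$, we make the four numbers $B_j$ equal.

By Proposition \ref{noLY}(1), the four spins of this wired field are not in $\LY$. Since $\LY$ is closed under marginals and weak limits, the property also fails for sufficiently large finite conductivities on the $L_j$.
\end{proof}

\end{document}
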